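# A short real-variable proof of the Derfel–Grabner–Vogl theorem on spectral zeta functions of fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derfel, Grabner and Vogl proved that the spectral zeta function of a fractal Laplacian with polynomial spectral decimation is meromorphic in the whole plane. They also located its poles and gave a condition under which it has non-real poles on its line of convergence. We give a short proof of the full theorem. The continuation follows from Newton's identities and the decay of the Fourier coefficients of a smooth function. The non-real poles are found by averaging the residues.

## 1. The theorem

Let $\Delta$ be the Dirichlet or Neumann Laplacian on a compact p.c.f. self-similar fractal. Put
$$\zeta_\Delta(s)=\sum\mu^{-s},$$
where $\mu$ runs over the positive eigenvalues of $-\Delta$ with multiplicity. Let $L(x)$ count those that are at most $x$, and let $D=d_S/2>0$ be half the spectral dimension. As in [3], we use the property that characterises this dimension (Kigami and Lapidus [6]):
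$$L(x)\asymp x^{D}\qquad(x\to\infty).\tag{1}$$

Let $p$ be a real polynomial of degree $d\ge2$ and leading coefficient $a$, with $p(0)=0$ and $p'(0)=\lambda>1$. Write $p_n$ for its $n$-th iterate, and put
$$\rho=\frac{\log d}{\log\lambda},\qquad \tau=\frac{2\pi}{\log\lambda}.$$

Following [3], we say that $\Delta$ admits *spectral decimation* with $p$ if there are a finite set $A$ and integers $\beta_m(w)\ge0$ with two properties.

* For $w\in A$, the series $B_w(x)=\sum_{m\ge0}\beta_m(w)x^m$ is a rational function.
* The non-zero spectrum of $\Delta$ is obtained by listing $\beta_m(w)$ times, for each $w\in A$ and $m\ge0$, every non-zero number
$$\lambda^m\lim_{n\to\infty}\lambda^nx_n,\qquad x_0=w,\quad p(x_{n+1})=x_n.\tag{2}$$

As in [3], roots and preimages are counted with algebraic multiplicity. Section 3.1 shows that the theorem also holds if they are counted without it.

**Theorem.** *Suppose that $\Delta$ admits spectral decimation with $p$.*

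**(a)** *$\zeta_\Delta$ extends meromorphically to $\mathbb C$. At each pole $s$, either $\lambda^s=d$ or $\lambda^{-s}$ is a pole of some $B_w$. In particular, the poles lie in finitely many progressions $s_j+i\tau\mathbb Z$.*

**(b)** *There is a simple pole at $s=D$.*

**(c)** *If $\rho<D$, then infinitely many of the points $D+ik\tau$, $k\in\mathbb Z$, are simple poles. The residues do not tend to $0$ as $k\to\infty$.*

This is the main theorem of Derfel, Grabner and Vogl [3, Theorem 9 of the preprint], where the conclusion of (c) is stated as "at least two non-real poles".

### Previous proofs

The proof in [3] uses the Poincaré function $\Phi$ of $p$. It has five stages:

1. A bound for the order of growth of $\Phi$.
2. An asymptotic expansion of $\log\Phi$ in a sector, with a periodic analytic factor whose Fourier coefficients are then estimated.
3. The Hadamard factorisation of $\Phi-w$.
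4. The continuation of a Mellin transform, done separately for $w=0$ and $w\neq0$.
5. For (c), a theorem of Lapidus and van Frankenhuysen [7, Theorem 9.5] on zeros of Dirichlet series in arithmetic progression.

The later survey [4] also derives the continuation from the asymptotics of $\Phi$. This is the simplest route to the full theorem that I know of in the literature.

Independently, Teplyaev [10] compared sums over preimages with integrals against the balanced measure of the Julia set. His argument reaches $\operatorname{Re}s>0$, and slightly further when the Julia set is totally disconnected.

For fractals with enough symmetry, continuation to $\mathbb C$ also follows from Kajino's heat-trace expansion [5]; see Steinhurst and Teplyaev [9]. That route does not need decimation, but it rests on heat kernel estimates.

### What is new

The contribution is the proof in Section 2, which uses none of the five stages above. The roots of $p_{n+1}-w$ have the same power sums as $d$ copies of the roots of $p_n-w$, for every exponent below $d^n$. Since these roots are real and bounded, the two collections are almost indistinguishable by smooth functions. Cutting the zeta series smoothly into scales then gives the continuation to all of $\mathbb C$ in one step.

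Besides (1) and elementary analysis, the proof uses two textbook facts.

* *Picard's little theorem:* a non-constant entire function omits at most one value.
* *Linearisation at a repelling fixed point* [8, §8]: there is a unique entire function $\Phi$ with
$$\Phi(\lambda z)=p(\Phi(z)),\qquad\Phi(0)=0,\qquad\Phi'(0)=1.$$
By uniqueness, $\Phi$ is real on $\mathbb R$.

Several ingredients have earlier sources. The reformulation in Section 2.1 is from [3] and is reproved here. Grouping the series by scale and isolating the factor $\lambda^s-d$ appear in [10]. The power-sum identity is classical and is familiar from the theory of orthogonal polynomials on Julia sets; compare [1]. The average used for (c) is Wiener's device for detecting an atom of a measure.

## 2. Proof

### 2.1. Reformulation

The limits $z=\lim\lambda^nx_n$ in (2) are exactly the solutions of $\Phi(z)=w$. Indeed, a solution gives the sequence $x_n=\Phi(z/\lambda^n)$.

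Conversely, suppose that $\lambda^nx_n\to z$. For large $n$ we can write $x_n=\Phi(t_n)$ with $t_n=x_n+O(x_n^2)$. Then $\lambda^nt_n\to z$ and $\Phi(\lambda^nt_n)=p_n(x_n)=w$. The zeros of $\Phi-w$ do not accumulate, so $\lambda^nt_n=z$ for large $n$. The multiplicities also agree, because $\Phi(z)=p_n(\Phi(z/\lambda^n))$ and $\Phi'\ne0$ near $0$.

Let $Z_w$ be the multiset of solutions $\mu\in\mathbb C$ of $\Phi(-\mu)=w$. Discard those $w\in A$ that contribute no non-zero eigenvalue. Since $-\Delta\geq0$, each remaining $w$ satisfies
$$Z_w\subset[0,\infty),\qquad Z_w\text{ has a positive element}.\tag{3}$$
By (1), the following series converge absolutely for $\operatorname{Re}s>D$:
$$\zeta_\Delta(s)=\sum_{w\in A}B_w(\lambda^{-s})\,\zeta_w(s),\qquad \zeta_w(s)=\sum_{0<\mu\in Z_w}\mu^{-s}.\tag{4}$$
In the next two subsections $w$ is fixed.

### 2.2. Sums over preimages

Put
$$T_n(f)=\sum_{p_n(x)=w}f(x),$$
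a sum of $d^n$ terms. Choose $R>|w|$ such that $|p(x)|\ge|x|$ whenever $|x|>R$.

**Lemma 1.** *All roots of $p_n-w$ lie in $[-R,R]$. For each integer $k\geq1$ there is a constant $C_k$ such that, for all $n\ge0$ and all smooth $f:[-R,R]\to\mathbb C$,*
$$|T_{n+1}(f)-d\,T_n(f)|\le C_k\,\|f\|_{C^{k+2}}\,d^{-kn}.$$

*Proof.* Let $p_n(x)=w$. Then $|x|\le R$ by the choice of $R$. If $\Phi$ omitted $x$, it would omit every $y$ with $p(y)=x$. Picard's theorem would give $y=x$, so $p(x)=x$ and $w=x$ would be omitted, contrary to (3). Hence $x=\Phi(z)$ for some $z$. As $\Phi(\lambda^nz)=w$, (3) shows that $z$ is real, and therefore so is $x$.

Let $v_1,\dots,v_d$ be the roots of $p-w$. Then
$$p_{n+1}-w=a\prod_{i=1}^d(p_n-v_i).$$
Each factor has degree $d^n$ and differs from $p_n-w$ only in its constant term. By Newton's identities, the power sums of its roots with exponent less than $d^n$ do not involve that term. Therefore
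$$T_{n+1}(q)=d\,T_n(q)\quad\text{for every polynomial }q\text{ of degree less than }d^n.\tag{5}$$

Now expand $f(R\cos\varphi)=\sum_{j\ge0}c_j\cos j\varphi$. Integrating by parts $k+2$ times gives $|c_j|\le C\|f\|_{C^{k+2}}\,j^{-k-2}$ for $j\ge1$, where $C$ depends only on $k$ and $R$. The terms with $j<d^n$ form a polynomial $q$ in $x=R\cos\varphi$ of degree less than $d^n$. Summing the other terms gives
$$\sup_{[-R,R]}|f-q|\le 2C\,\|f\|_{C^{k+2}}\,d^{-(k+1)n}.$$
By (5), $|T_{n+1}(f)-d\,T_n(f)|\le2d^{n+1}\sup|f-q|$, and the lemma follows. ∎

### 2.3. The continuation

**Proposition 2.** *The series $\zeta_w(s)$ converges absolutely for $\operatorname{Re}s>\rho$, and $(\lambda^s-d)\zeta_w(s)$ extends to an entire function.*

*Proof.* Choose $\varepsilon>0$ smaller than every positive element of $Z_w$ and such that $\Phi'>0$ on $[-\varepsilon,\varepsilon]$. For $g\in C_c^\infty(-\varepsilon,\varepsilon)$, define a smooth function $\tilde g$ on $\mathbb R$ by $\tilde g(\Phi(-t))=g(t)$ for $|t|<\varepsilon$, and $\tilde g=0$ elsewhere. Since $p_n(\Phi(-t))=\Phi(-\lambda^nt)$,
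$$S_n(g):=\sum_{\mu\in Z_w}g(\mu/\lambda^n)=T_n(\tilde g).\tag{6}$$

Fix $\theta\in C_c^\infty(-\varepsilon,\varepsilon)$ that equals $1$ near $0$ and is non-increasing for $t\geq0$. Put
$$g_s(t)=\bigl(\theta(t)-\theta(\lambda t)\bigr)|t|^{-s},\qquad b_n(s)=S_n(g_s).$$
The first factor of $g_s$ vanishes near $0$. So $\tilde g_s$ is smooth, and each of its $C^k$ norms is bounded locally uniformly in $s\in\mathbb C$. Each $b_n$ is a finite sum of exponentials, hence entire. By the choice of $\varepsilon$ we have $b_0=0$, and telescoping gives
$$\sum_{n=1}^Nb_n(s)\lambda^{-ns}=\sum_{0<\mu\in Z_w}\theta(\mu/\lambda^N)\,\mu^{-s}.\tag{7}$$

By (6), $|b_n(s)|\le d^n\sup|g_s|$. So the left side of (7) converges as $N\to\infty$ when $\operatorname{Re}s>\rho$. Monotone convergence for real $s$ shows that $\zeta_w$ converges absolutely in this half-plane. It follows that $\zeta_w(s)=\sum_{n\ge1}b_n(s)\lambda^{-ns}$ there, and hence
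$$(\lambda^s-d)\,\zeta_w(s)=\sum_{n\ge0}\bigl(b_{n+1}(s)-d\,b_n(s)\bigr)\lambda^{-ns}.\tag{8}$$
By (6) and Lemma 1, $b_{n+1}(s)-d\,b_n(s)=O(d^{-kn})$ for every $k$, locally uniformly in $s$. So the right side of (8) converges locally uniformly on $\mathbb C$. ∎

### 2.4. The poles

**Proof of (a).** Apply Proposition 2 to each term of (4), and recall that the $B_w$ are rational.

**Proof of (b).** By (1), as $\sigma\downarrow D$,
$$\zeta_\Delta(\sigma)=\sigma\int_0^\infty L(x)\,x^{-\sigma-1}\,\mathrm dx\asymp\frac1{\sigma-D}.\tag{9}$$
So the meromorphic function $\zeta_\Delta$ has a simple pole at $D$, with positive residue.

**Proof of (c).** Let $\rho<D$. Then each $\zeta_w$ converges absolutely near the line $\operatorname{Re}s=D$, and $\zeta_w(D)>0$. The terms of (4) are positive for real $s>D$. By (9), each $B_w(\lambda^{-s})$ therefore has at most a simple pole at $D$, with residue $\gamma_w\ge0$. At least one $\gamma_w$ is positive.

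The function $B_w(\lambda^{-s})$ has period $i\tau$. So $\zeta_\Delta$ has at most a simple pole at $D+ik\tau$, with residue
$$r_k=\sum_{w\in A}\gamma_w\,\zeta_w(D+ik\tau)=\sum_{j\ge1}\alpha_ju_j^k.$$
Here $j$ enumerates the pairs $(w,\mu)$ with $\gamma_w>0$ and $0<\mu\in Z_w$, and we have put $\alpha_j=\gamma_w\mu^{-D}$ and $u_j=\mu^{-i\tau}$. Thus $\alpha_j>0$, $\sum\alpha_j<\infty$ and $|u_j|=1$. By dominated convergence, as $K\to\infty$,
$$\frac1K\sum_{k=1}^Kr_ku_1^{-k}=\sum_j\alpha_j\,\frac1K\sum_{k=1}^K(u_j/u_1)^k\;\longrightarrow\sum_{j:\,u_j=u_1}\alpha_j>0.$$
Hence $r_k$ does not tend to $0$, and in particular infinitely many $r_k$ are non-zero. This completes the proof of the theorem. ∎

## 3. Complements

Nothing in this section is used in Section 2.

### 3.1. Counting preimages without multiplicity

Suppose that, for given $w$ and $m$, each distinct limit in (2) is listed just $\beta_m(w)$ times. Then (4) holds with $\zeta_w$ replaced by $\zeta_w^*$, the sum over the distinct positive elements of $Z_w$. The functional equation of $\Phi$ gives
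$$\lambda^{ns}\zeta_w^*(s)=\sum_v\zeta_v^*(s),$$
where $v$ runs over the distinct roots of $p_n-w$.

If $w$ is not periodic under $p$, the orbit of each critical point of $p$ visits $w$ at most once. Take $n$ larger than all these visiting times. Then no $v$ lies on a critical orbit. So all the polynomials $p_j-v$ have simple roots, and $\zeta_v^*=\zeta_v$.

If $w$ has period $n$, then $\zeta_w^*=(\lambda^{ns}-1)^{-1}\sum_{v\ne w}\zeta_v^*$. None of these $v$ is periodic, so the previous case applies to them.

In both cases we recover (3) and (4), with another finite set $A$ and other rational series $B_w$ with non-negative coefficients. Sections 2.2–2.4 then apply unchanged.

### 3.2. Special values and residues

The same estimate gives the special values of $\zeta_w$ that depend on the continuation, and describes its poles; compare [3, Theorems 7 and 8]. We express the residues through a limiting measure, as in [10], rather than through the asymptotics of $\Phi$.

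Put $\delta=1$ if $w=0$ and $\delta=0$ otherwise. Put
$$\kappa=\frac{\log|a|}{d-1}+\log|w|,$$
with the last term omitted if $w=0$.

**Proposition 3.** *Let $w$ satisfy (3).*

**(i)** *$\zeta_w(-k)=0$ for all integers $k\ge1$, and $\zeta_w(0)=-\delta$.*

**(ii)** *$\zeta_w'(0)=-\kappa$.*

**(iii)** *There is a Radon measure $\omega$ on $(0,\infty)$ with $d^{-n}S_n(g)\to\int g\,\mathrm d\omega$ for all $g\in C_c^\infty(0,\infty)$. For $s\in\rho+i\tau\mathbb Z$,*
$$\operatorname{Res}_s\zeta_w=\frac1{\log\lambda}\int_{[1,\lambda)}t^{-s}\,\mathrm d\omega(t).$$

**(iv)** *$\zeta_w$ has a pole at $\rho$. It has infinitely many poles if $\Phi$ is unbounded on the negative real axis.*

*Proof.* Let $H_N(s)$ denote either side of (7). Taking partial sums in (8) gives, locally uniformly on $\mathbb C$,
$$(\lambda^s-d)\zeta_w(s)=\lim_{N\to\infty}\bigl(\lambda^sH_{N+1}(s)-d\,H_N(s)\bigr).\tag{10}$$

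(i) For $k\geq1$ we have $H_N(-k)=\lambda^{Nk}S_N(t^k\theta)$. At $s=-k$ the expression under the limit is therefore $\lambda^{Nk}(S_{N+1}-d\,S_N)(t^k\theta)$, which tends to $0$ by Lemma 1. At $s=0$, use $H_N(0)=S_N(\theta)-\delta$ in the same way.

(ii) The leading coefficient of $p_N$ is $a^{(d^N-1)/(d-1)}$, and $p_N'(0)=\lambda^N$. By Vieta's formula,
$$\sum_{p_N(x)=w,\ x\ne0}\log|x|=\kappa+\delta N\log\lambda-d^N\frac{\log|a|}{d-1}.$$
Define $h(x)=\theta(t)\log|t|-\log|x|$ when $x=\Phi(-t)$ with $0<|t|<\varepsilon$, and $h(x)=-\log|x|$ for the other real $x\neq0$. Near $0$ this equals $\log|t/\Phi(-t)|$. So $h$ extends smoothly to $\mathbb R$, with $h(0)=0$. Writing $\mu=\lambda^Nt$ in (7), we get
$$-H_N'(0)=N(\log\lambda)\,S_N(\theta)+T_N(h)-d^N\frac{\log|a|}{d-1}+\kappa.$$
Now differentiate (10) at $0$. By (i), the left side gives $-\delta\log\lambda+(1-d)\zeta_w'(0)$. The right side gives the limit of
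$$-\delta\log\lambda+(d-1)\kappa-N(\log\lambda)(S_{N+1}-d\,S_N)(\theta)-(T_{N+1}-d\,T_N)(h).$$
The last two terms tend to $0$ by Lemma 1.

(iii) The sum defining $S_n(g)$ makes sense for every $g\in C_c^\infty(0,\infty)$. Dilating $g$ by a power of $\lambda$ only shifts $n$, so to prove convergence we may assume that $g$ is supported in $(0,\varepsilon)$. Lemma 1 then shows that $d^{-n}S_n(g)$ is a Cauchy sequence. The limit is a positive functional, hence is given by a Radon measure $\omega$. The same shift shows that $\omega(\lambda E)=d\cdot\omega(E)$.

If $\lambda^s=d$, the series (8) telescopes to $d\lim d^{-n}b_n(s)$. The residue is therefore $(\log\lambda)^{-1}\int g_s\,\mathrm d\omega$. The measure $t^{-s}\omega$ is invariant under $t\mapsto\lambda t$, and the dilates of $\theta(t)-\theta(\lambda t)$ by integer powers of $\lambda$ sum to $1$ on $(0,\infty)$. This gives the formula.

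(iv) By Landau's theorem, a Dirichlet series with positive coefficients is singular at its abscissa of convergence, if that abscissa is finite. If $\rho$ were not a pole, the series $\zeta_w$ would thus converge everywhere. This contradicts $\zeta_w(-1)=0$.

By (iii), the residues are, up to a constant factor, the Fourier coefficients of the measure $\nu$ induced by $t^{-\rho}\omega$ on the circle $(0,\infty)/\lambda^{\mathbb Z}$. The pole at $\rho$ shows that $\nu\ne0$.

If $\Phi$ is unbounded on the negative axis, then $|\Phi(-t)|>R$ on some open interval in $(0,\infty)$. By Lemma 1, this interval contains no point $\mu/\lambda^n$ with $\mu\in Z_w$ and $n\geq0$. So $\nu$ vanishes on an arc, and it cannot have a non-zero trigonometric polynomial as its density. Hence infinitely many of its Fourier coefficients are non-zero. ∎

The signs of the values at $0$ agree with those recorded in [2]; the preprint version of [3] has the opposite signs. As a check, $p(x)=x(4+x)$ and $w=0$ give $\zeta_w(s)=2(2\pi)^{-2s}\zeta(2s)$, where $\zeta$ is Riemann's function. Its value at $0$ is $-1$.
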